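\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mf}{\mathfrak}
\newcommand{\tA}{\tilde A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\title{Short proofs of three theorems on dimension data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jun Yu proved that dimension data twisted by linear characters determine the
image of a homomorphism of connected compact Lie groups up to isomorphism.
His proof uses the Larsen--Pink theorem and his classification of subgroups
with equal dimension data. We give a short proof that uses neither, and so
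also reproves the Larsen--Pink theorem. The main point is that Weyl densities
are squares, so their initial Taylor terms survive averaging. We also give
short proofs of the other two theorems of Yu's paper, on isospectral bundles
and on isospectral normal homogeneous spaces, and we strengthen the latter.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{dimension datum} of a closed subgroup $H$ of a compact Lie group $G$
is the function $\rho\mapsto\dim\rho^H$ on the set $\widehat G$ of irreducible
representations. Yu's paper \cite{Y} has three principal results. We regard
the following one as its main theorem, but we prove all three in full. The
three proofs are independent.

\begin{theorem}[{\cite[Theorem 3.1]{Y}}]\label{main}
Let $f_1,f_2\colon H\to G$ be homomorphisms of connected compact Lie groups.
Suppose that
\[
\dim((\rho\circ f_1)\otimes\chi)^H=\dim((\rho\circ f_2)\otimes\chi)^H
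\]
for all $\rho\in\widehat G$ and all $\chi\in\Hom(H,\mathrm U(1))$. Then
$f_1(H)\cong f_2(H)$.
\end{theorem}

This answers a question of R.~Taylor. It contains the theorem of Larsen and
Pink \cite[Theorem 1]{LP} that connected semisimple subgroups $H_1,H_2$ with
the same dimension datum are isomorphic: take $H=H_1\times H_2$ and the two
projections.

\begin{theorem}[{\cite[Theorem 2.6]{Y}}]\label{bundles}
In $G=\mathrm{SU}(4n+2)$ let $H_1=\mathrm U(2n+1)$, embedded by
$g\mapsto\operatorname{diag}(g,\bar g)$, and let
$H_2=\mathrm{Sp}(n)\times\mathrm{SO}(2n+2)$, embedded block diagonally. Let
$k_1\ge\dots\ge k_{2n+1}$ be integers with $k_j+k_{2n+2-j}=0$ for
$1\le j\le n$. Let $\tau_1\in\widehat H_1$ have highest weight
$k=(k_1,\dots,k_{2n+1})$, and let $\tau_2\in\widehat H_2$ have highest weight
$(k_1,\dots,k_n;k_1,\dots,k_{n+1})$. Then
\[
\dim\Hom_{H_1}(\tau_1,\rho)=\dim\Hom_{H_2}(\tau_2,\rho)
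\qquad(\rho\in\widehat G),
\]
and the bundles $G\times_{H_i}\tau_i$ are isospectral for the Casimir operator.
\end{theorem}

\begin{theorem}\label{finite}
Let $G$ be a compact Lie group with semisimple Lie algebra, and let
$\varepsilon>0$. Up to conjugacy there are only finitely many closed subgroups
$H$ such that, for some bi-invariant metric $m$ on $G$, the space $(G/H,m)$
has volume at least $\varepsilon$ and no Laplace eigenvalue in
$(0,\varepsilon)$.
\end{theorem}

The spectrum determines the volume by Weyl's law. So Theorem~\ref{finite}
implies \cite[Theorem 4.2]{Y}, where the whole spectrum is prescribed.

\subsection*{Previous proofs and what is new}
The only proofs of Yu's theorems that I know are those in \cite{Y} and its
earlier version \cite{Y0}.

Yu proves Theorem~\ref{main} by matching the central tori and twisting by a
large generic character. He then invokes \cite[Theorem 1]{LP} and the
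classification in \cite[Section 7]{Y1}, and finally checks that the resulting
isomorphism of derived groups extends over the centre. Most of the difficulty
lies in the two quoted results. They encode averaged Weyl densities as
polynomials in infinitely many variables and determine how these polynomials
factor. \emph{We replace that theory by reading off one Taylor monomial}, or
two in type $BC$. We also handle all twists at once by passing to
$G\times H/[H,H]$, and we obtain an isomorphism of root data directly. The
reduction to a torus and the use of an ambient root system are due to Larsen
and Pink. As in the earlier proofs, the exceptional types need a finite check,
which is given here in full.

Theorem~\ref{bundles} for $k=0$ is due to An, Yu and Yu \cite{AYY}. The proof
in \cite{Y} uses the same polynomial encoding, determinant formulas for the
polynomials, and a block factorization. We apply a parity argument directly to
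Weyl's numerator. The splitting into even and odd functions also underlies
Yu's factorization and is familiar in random matrix theory \cite{R}.

The proof of \cite[Theorem 4.2]{Y} uses the compactness theorem of \cite{Y2}
and computes the limiting spectrum of a degenerating sequence. We use one test
function and a volume estimate. The stronger statement in
Theorem~\ref{finite} appears to be new. So does Corollary~\ref{cor}, which
answers \cite[Question 4.1]{Y}; for symmetric spaces see \cite{GS}.

\subsection*{Results used}
We use no result of \cite{AYY,LP,Y,Y0,Y1,Y2}. Besides textbook material
(Weyl's formulas, the classification of root systems, and the isomorphism
theorem for root data), Theorem~\ref{main} needs only the classical lists of
maximal rank subsystems of the exceptional root systems, reproduced below.
Theorem~\ref{finite} needs the theorems of Jordan and Montgomery--Zippin,
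stated in Section~\ref{s:finite}.

\section{Averaged Weyl densities}

Let $\Psi$ be a root system, possibly non-reduced. A \emph{full subsystem} is
a subset $\Phi\subset\Psi$ that is a reduced root system with the same span as
$\Psi$. It need not be additively closed in $\Psi$. In the group ring of the
root lattice put
\[
P_\Phi=\prod_{\alpha\in\Phi}(1-e^\alpha),\qquad
F_\Phi=\sum_{w\in W(\Psi)}P_{w\Phi}.
\]
Regarding $e^\mu$ as the function $x\mapsto e^{\mathrm i(\mu,x)}$, we have
\begin{equation}\label{sin}
P_\Phi(x)=\prod_{\alpha\in\Phi^+}4\sin^2\frac{(\alpha,x)}2 .
\end{equation}
The lowest-degree part of \eqref{sin} is the square of the product of the
positive roots, a polynomial familiar from Macdonald's construction of Weyl
group representations \cite{M}.

\begin{lemma}\label{key}
Let $\Phi$ run over the full subsystems of $\Psi$ up to $W(\Psi)$-conjugacy.
\begin{enumerate}
\item[(a)] If $\Psi$ is reduced, the $F_\Phi$ are linearly independent.
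\item[(b)] If $\Psi=BC_n$, no two of the $F_\Phi$ are proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
A full subsystem is a union of full subsystems of the components of $\Psi$,
and $F_\Phi$ is the corresponding tensor product. So we may assume that $\Psi$
is irreducible. Type $A$ has no proper full subsystem.

\smallskip\noindent\emph{Types $B_n,C_n,D_n,BC_n$.}
Here $\Psi\subset\{\pm e_i,\pm2e_i,\pm e_i\pm e_j\}$. A full subsystem $\Phi$
partitions the coordinates into blocks, each carrying a standard $B_k$, $C_k$
($k\ge1$) or $D_k$ ($k\ge2$). Indeed, join $i$ to $j$ when $e_i+e_j$ or
$e_i-e_j$ lies in $\Phi$. On a connected component, after sign changes, $\Phi$
contains all $e_i-e_j$. Full rank requires a further root $e_i$, $2e_i$ or
$e_i+e_j$, and reflections generate the rest.

The \emph{initial term} of a power series is the lexicographically largest of
its terms of lowest degree, where $x_1>\dots>x_n$. Initial terms multiply. In
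\eqref{sin}, each root $e_i$, $2e_i$ or $e_i\pm e_j$ ($i<j$) contributes a
positive multiple of $x_i^2$. So $P_\Phi$ has initial term
$c\prod x_i^{2m_i}$ with $c>0$, where the $m_i$ in a block are
\[
1,3,\dots,2k-1\quad\text{for }B_k\text{ or }C_k,\qquad
0,2,\dots,2k-2\quad\text{for }D_k .
\]
Positive terms cannot cancel, so the initial monomial of $F_\Phi$ is that of
some $P_{w\Phi}$. It therefore determines the multiset $\{m_i\}$. The
multiplicity of $2k-2$ in this multiset counts the $D$-blocks of size at least
$k$, and the multiplicity of $2k-1$ counts the other blocks of size at least
$k$.

If $\Psi$ is reduced, at most one of the block types $B,C$ is available, so
these counts determine $\Phi$ up to $S_n\subset W(\Psi)$. Thus the $F_\Phi$
have distinct initial monomials and are linearly independent.

If $\Psi=BC_n$, expand also at $(\pi,\dots,\pi)$. The factor of a root $e_i$
becomes $4\cos^2(x_i/2)$, and the other factors are unchanged. A block $B_k$
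now contributes $0,2,\dots,2k-2$, so the odd $m_i$ give the sizes of the
$C$-blocks alone. The two expansions together determine $\Phi$ up to $S_n$.
This proves (b).

\smallskip
For the exceptional types we use the lists given by the Borel--de Siebenthal
algorithm. They are the maximal rank entries in the tables of \cite{DPR}. Each
name below denotes one conjugacy class, and a tilde marks short roots.

\smallskip\noindent\emph{Types $E_6,E_7,E_8$.}
By \eqref{sin}, $F_\Phi$ vanishes at $0$ to order exactly $2|\Phi^+|$. For
each $\Psi$ these orders are distinct, which gives independence. The values of
$|\Phi^+|$ are
\[
\begin{array}{c|l}
E_6& E_6\ (36),\ A_5A_1\ (16),\ A_2^3\ (9)\\[2pt]
E_7& E_7\ (63),\ D_6A_1\ (31),\ A_7\ (28),\ A_5A_2\ (18),\ D_4A_1^3\ (15),\
     A_3^2A_1\ (13),\ A_1^7\ (7)\\[2pt]
E_8& E_8\ (120),\ E_7A_1\ (64),\ D_8\ (56),\ E_6A_2\ (39),\ A_8\ (36),\\
   & D_6A_1^2\ (32),\ A_7A_1\ (29),\ D_5A_3\ (26),\ D_4^2\ (24),\ A_4^2\ (20),\\
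   & A_5A_2A_1\ (19),\ D_4A_1^4\ (16),\ A_3^2A_1^2\ (14),\ A_2^4\ (12),\
     A_1^8\ (8).
\end{array}
\]

\smallskip\noindent\emph{Types $G_2,F_4$.}
We borrow a generating function from \cite{Y1}. Give the short roots length
$1$, and let $\delta$ be half the sum of $\Phi^+$. Weyl's denominator formula
gives $P_\Phi=\sum_{v,w\in W(\Phi)}\sgn(w)e^{v(\delta-w\delta)}$, and
$|\delta-w\delta|^2=(2\delta,\delta-w\delta)$. So the linear map
$e^\mu\mapsto q^{|\mu|^2}$ sends $F_\Phi$ to a positive multiple of
\[
p_\Phi(q)=\sum_{w\in W(\Phi)}\sgn(w)\,q^{(2\delta,\delta-w\delta)}
=\prod_{\alpha\in\Phi^+}\bigl(1-q^{(2\delta,\alpha)}\bigr).
\]
It suffices to show that these polynomials are independent. They are computed
from the rule $(2\delta,\alpha)=|\alpha|^2$ for simple roots $\alpha$ of
$\Phi$. Their degrees are
\[
\begin{array}{c|l}
G_2& G_2\ (28),\ A_2\ (12);\quad \tA_2\ (4),\ A_1\tA_1\ (4)\\[2pt]
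F_4& F_4\ (156),\ B_4\ (84),\ C_4\ (60),\ D_4\ (56),\ B_3\tA_1\ (36),\\
   & C_3A_1\ (30),\ \tilde D_4\ (28),\ A_3\tA_1\ (21),\ B_2^2\ (20),\
     B_2A_1^2\ (14);\\
   & \tA_1^4\ (4),\ A_1^2\tA_1^2\ (6),\ A_1^4\ (8),\ A_2\tA_2\ (12),\
     B_2\tA_1^2\ (12),\ \tA_3A_1\ (12).
\end{array}
\]
By degree, a linear relation can involve only entries after the semicolon. For
$G_2$ these are $(1-q)^2(1-q^2)$ and $(1-q)(1-q^3)$, which are not
proportional. For $F_4$, divide by $(1-q)^4$ and put $u=(1+q)^2$. The six
polynomials become $1,u,u^2$ and $(1-q^2)^2g_j$ for $j=1,2,3$, where
\[
g_1=(1+q)^2(1+q^2),\quad g_2=(1+q+q^2)(1+q^2),\quad g_3=(1+q+q^2)(1-q^2).
\]
In a relation, the part $a+bu+cu^2$ is divisible by $(1-q^2)^2$. It thus
vanishes at $u=0$ and doubly at $u=4$, so it is zero. Finally, evaluation at
$q=e^{2\pi\mathrm i/3},-1,\mathrm i$ shows that $g_1,g_2,g_3$ are independent.
\end{proof}

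\section{Proof of Theorem~\ref{main}}

\noindent\emph{Step 1: reduction to a torus.}
Put $H_i=f_i(H)$, let $\pi\colon H\to A=H/[H,H]$ be the quotient map, and put
$K_i=(f_i,\pi)(H)\subset G\times A$. The hypothesis says that $K_1$ and $K_2$
have the same dimension datum. So every continuous class function on
$G\times A$ has the same mean over $K_1$ and over $K_2$.

Choose maximal tori $T_H\subset H$ and $S\subset G$, and let $W$ be the Weyl
group of $G$. Conjugate the $f_i$ so that $f_i(T_H)\subset S$. Then
$T_i=(f_i,\pi)(T_H)\subset S\times A$ is a maximal torus of $K_i$. Let
$\Phi_i$ be its root system, and let $\mu_i$ be the measure
$|W(\Phi_i)|^{-1}P_{\Phi_i}\,dt$ on $T_i$. Weyl's integration formula gives
\[
\sum_{w\in W}w_*\mu_1=\sum_{w\in W}w_*\mu_2 .
\]
Comparing supports, $\bigcup_w wT_1=\bigcup_w wT_2$. A torus is not a finite
union of proper closed subgroups, so after conjugating $f_2$ we have
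$T_1=T_2=:T$. Let $\Gamma$ be the stabilizer of $T$ in $W$. For
$w\notin\Gamma$ the set $T$ is null for $w_*\mu_i$. Restricting to $T$, we get
\begin{equation}\label{avg}
\sum_{\gamma\in\Gamma}P_{\gamma\Phi_1}
=c\sum_{\gamma\in\Gamma}P_{\gamma\Phi_2},\qquad c>0 .
\end{equation}

The projection $\bar T\subset S$ of $T$ is a maximal torus of both $H_1$ and
$H_2$. Let $X$ be its character lattice, with the inner product coming from an
invariant one on $\mf g$. The kernel of $K_i\to H_i$ is central, so $\Phi_i$
lies in $X$ and is the root system of $H_i$. Thus \eqref{avg} holds in
$\R[X]$, and $\Gamma$ acts on $X$ by isometries. The coroots of $H_i$ span
\[
df_i\bigl(\Lie T_H\cap[\mf h,\mf h]\bigr)=\{x\in\mf g:(x,0)\in\Lie T\}.
\]
The right side is $\Gamma$-stable and independent of $i$. Hence $\Phi_1$ and
$\Phi_2$ span the same $\Gamma$-stable subspace $V\subset X\otimes\R$.

\medskip\noindent\emph{Step 2: an ambient root system.}
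Call a nonzero $e\in X$ \emph{split} if $(\lambda,e)/(e,e)\in\Z$ for all
$\lambda\in X$. By Cauchy--Schwarz, two split vectors are orthogonal or equal
up to sign. So if $\pm e_1,\dots,\pm e_N$ are all the split vectors, $X$ is an
orthogonal sum $\Z e_1\oplus\dots\oplus\Z e_N\oplus X'$. Rescale the inner
product on each $\Z e_j$ so that $|e_j|=1$. This does not change the set of
split vectors. Every isometry of $X$ permutes the $\pm e_j$ and preserves
$X'$, so it remains an isometry. This applies to $\Gamma$ and to the Weyl
groups of the $H_i$. In particular the coroots of $H_i$ are still the
functionals $\lambda\mapsto2(\lambda,\alpha)/(\alpha,\alpha)$.

Now replace $\Gamma$ by the finite group of all isometries of $X$ that
preserve $V$. Summing over cosets shows that \eqref{avg} still holds. Put
\[
\Psi=\{0\ne\alpha\in X\cap V:\ 2(\lambda,\alpha)/(\alpha,\alpha)\in\Z
\text{ for all }\lambda\in X\}.
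\]
This set is finite, because $2\alpha/(\alpha,\alpha)$ is a nonzero vector of
the dual lattice, which bounds $|\alpha|$. It is $\Gamma$-stable and its
reflections lie in $\Gamma$. So $\Psi$ is a root system with
$W(\Psi)\subset\Gamma$, and $\Phi_1,\Phi_2$ are full subsystems.

Moreover, $\Psi$ has at most one non-reduced component. Indeed, if
$e,2e\in\Psi$ then $e$ is split. If $e,e'\in\Psi$ are orthogonal split
vectors, then both have length $1$, so $e-e'\in\Psi$ and they lie in the same
component. Thus $\Psi=\Psi'\sqcup\Psi''$, where $\Psi'$ is reduced and $\Psi''$
is empty or a component of type $BC_n$.

\medskip\noindent\emph{Step 3: conclusion.}
Write $\Phi_i=\Phi_i'\sqcup\Phi_i''$ accordingly. The group $\Gamma$ preserves
$\Psi'$ and $\Psi''$, and acts on $\Psi''$ through
$\operatorname{Aut}(\Psi'')=W(\Psi'')$. Summing \eqref{avg} over $W(\Psi)$
therefore gives
\[
\Bigl(\sum_{\gamma\in\Gamma}F_{\gamma\Phi_1'}\Bigr)\otimes F_{\Phi_1''}
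=c\,\Bigl(\sum_{\gamma\in\Gamma}F_{\gamma\Phi_2'}\Bigr)\otimes F_{\Phi_2''}
\quad\text{in }\R[\Z\Psi']\otimes\R[\Z\Psi''].
\]
Both sides are nonzero by \eqref{sin}, so corresponding factors are
proportional. By Lemma~\ref{key}(a), $\Phi_2'=\gamma\Phi_1'$ for some
$\gamma\in\Gamma$. By Lemma~\ref{key}(b), $\Phi_2''=w\gamma\Phi_1''$ for some
$w\in W(\Psi'')$. Then $w\gamma$ is an isometry of $X$ carrying $\Phi_1$ to
$\Phi_2$. It is an isomorphism of root data, so $H_1\cong H_2$. \qed

\section{Proof of Theorem~\ref{bundles}}

Put $N=2n+1$. The standard maximal tori of $H_1$ and $H_2$ both have
coordinates $\theta_1,\dots,\theta_N$ in which the eigenvalues on
$\mathbb C^{2N}$ are $e^{\pm\mathrm i\theta_r}$. So the character of $\rho$
restricts to the same function $\phi(\theta)$ on both, and $\phi$ is symmetric
and even in each variable. Put $\langle f,g\rangle=\int\phi\,\bar fg\,d\theta$,
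with normalized Haar measure. By Weyl's formulas,
\[
\dim\Hom_{H_i}(\tau_i,\rho)=|W(H_i)|^{-1}\langle A_{i,k},A_{i,0}\rangle,
\]
where $A_{i,k}$ is the Weyl numerator of $\tau_i$.

Say that a function has \emph{type} $I\subset\{1,\dots,N\}$ if it is odd in
$\theta_r$ for $r\in I$ and even in the other variables. Functions of
different types are orthogonal for $\langle\ ,\ \rangle$. Put
$l_j=k_j+n+1-j$ and
\[
U_k(\theta)=\det(\sin l_j\theta_r)_{1\le j,r\le n}\cdot
\det(\cos l_j\theta_{n+r})_{1\le j,r\le n+1}.
\]
This function has type $\{1,\dots,n\}$. Below, constants depend only on $n$.

For $H_2$, the numerator is a constant times
\[
U_k+\mathrm i^{\,n+1}\det(\sin l_j\theta_r)_{1\le j,r\le n}\cdot
\det(\sin l_j\theta_{n+r})_{1\le j,r\le n+1}.
\]
The second term is odd in every variable. It vanishes for $k=0$, since then
$l_{n+1}=0$. So the multiplicity is $c_2\langle U_k,U_0\rangle$ for a constant
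$c_2$.

For $H_1$, the numerator is the determinant with rows
$(e^{\mathrm ia\theta_r})_r$ for $a=\pm l_1,\dots,\pm l_n,l_{n+1}$. Replace
each pair of rows $e^{\pm\mathrm il_j\theta}$ by $\sin l_j\theta$ and
$\cos l_j\theta$, and split the remaining row as
$\cos l_{n+1}\theta+\mathrm i\sin l_{n+1}\theta$. Laplace expansion along the
sine rows shows that the numerator is a constant times
\[
\sum_{|I|=n}\pm\,U_k(\theta_I,\theta_{I^c})+R_k .
\]
The signs do not depend on $k$, and the term indexed by $I$ has type $I$. The
remainder $R_k$ is a sum of functions whose types have size $n+1$, and $R_0=0$.
So only the diagonal terms contribute to $\langle A_{1,k},A_{1,0}\rangle$, and
they are equal because $\phi$ is symmetric. The multiplicity is therefore
$c_1\langle U_k,U_0\rangle$ for a constant $c_1$.

For $k=0$ and trivial $\rho$ both multiplicities are $1$, so $c_1=c_2$. By
Frobenius reciprocity the two spaces of $L^2$ sections are isomorphic
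$G$-modules, and so they have the same Casimir spectrum. \qed

\section{Proof of Theorem~\ref{finite}}\label{s:finite}

We use two classical theorems.
\begin{itemize}
\item (Jordan.) Every finite subgroup of $\mathrm{GL}_d(\mathbb C)$ has an
abelian normal subgroup of index at most $J$, where $J$ depends only on $d$.
\item (Montgomery--Zippin \cite{MZ}, \cite[Corollary II.5.6]{B}.) Let $H$ be a
closed subgroup of a compact Lie group and $U$ a neighbourhood of $1$. Every
closed subgroup lying in a sufficiently small neighbourhood of $H$ is
conjugated into $H$ by an element of $U$.
\end{itemize}

Fix a bi-invariant metric $m_0$. Suppose that $(H_n,m_n)$, $n\ge1$, satisfy
the hypotheses and that the $H_n$ are pairwise non-conjugate. We pass to
subsequences freely. We may assume that $H_n$ converges in the Hausdorff metric
to a closed subgroup $H$. By Montgomery--Zippin we may assume that
$H_n\subsetneq H$. We may also assume that $H_n$ meets every component of $H$.

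\medskip\noindent\emph{Step 1: $[\mf h,\mf h]\subset\mf h_n$, and
$\vol(G/H_n,m_0)\to0$.}
(The inclusion is also found in \cite{Y2}. This use of Jordan's theorem goes
back to Turing \cite{T}.)

For a finite-dimensional orthogonal representation $E$ of $H$ we have
$E^{H_n}=E^H$ for large $n$. Otherwise unit vectors in $E^{H_n}$ orthogonal to
$E^H$ would accumulate at an $H$-fixed unit vector. Apply this to
$E=\operatorname{End}(\mf h)$ and the orthogonal projection onto $\mf h_n$. It
shows that $\mf h_n$ is an $H$-stable ideal of $\mf h$.

The semisimple algebra $[\mf h,\mf h]$ has finitely many ideals. So we may
assume that the ideal $\mf a$ complementary to $\mf h_n\cap[\mf h,\mf h]$ in
$[\mf h,\mf h]$ is independent of $n$. Since $[\mf h_n,\mf a]=0$, the image of
$H_n$ in $\mathrm{GL}(\mf a)$ is finite. By Jordan's theorem, $J!$-th powers
commute in this image. In the limit they commute in the image of $H$. Every
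element of $\exp\mf a$ is such a power, so the semisimple algebra $\mf a$ is
abelian and hence zero.

Thus $H/H_n=H^0/(H^0\cap H_n)$ is a flat torus of positive dimension. Its
$m_0$-diameter tends to $0$, and therefore so does its volume. Hence
\[
\vol(G/H_n,m_0)=\vol(G/H,m_0)\,\vol(H/H_n,m_0)\longrightarrow0 .
\]

\medskip\noindent\emph{Step 2: $m_n\le Cm_0$ on $G/H_n$, with $C$ independent
of $n$.}
On each simple ideal of $\mf g$, the metric $m_n$ is a multiple of $m_0$. We
may assume that each of these multiples stays bounded or tends to infinity.
Let $\mf k$ be the sum of the ideals on which it stays bounded. This ideal is
$G$-stable, so it is the Lie algebra of a closed connected normal subgroup $K$.

We claim that $\mf k+\mf h=\mf g$. If not, there is a smooth right
$KH$-invariant function $f$ on $G$ that is not locally constant. Subtract its
mean on each component of $G$. Then $f$ descends to a nonzero function on every
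$G/H_n$, orthogonal to the locally constant functions. Since $df$ vanishes
along $\mf k$, its Rayleigh quotient
\[
\int_G|df|_{m_n}^2\,dg\Big/\int_G|f|^2\,dg
\]
tends to $0$. This contradicts the absence of eigenvalues in
$(0,\varepsilon)$.

As $\mf g/\mf k$ is semisimple, it follows that $\mf k+[\mf h,\mf h]=\mf g$.
Choose a linear map $p\colon\mf g\to\mf k$ with
$x-p(x)\in[\mf h,\mf h]\subset\mf h_n$ for all $x$. The $m_n$ are bounded on
$\mf k$, so the quotient norms on $\mf g/\mf h_n$ satisfy
\[
|x+\mf h_n|^2_{m_n}\le|p(x)|^2_{m_n}\le C|x|^2_{m_0}.
\]
Minimizing over the coset of $x$ proves Step 2.

\medskip
The two steps give $\vol(G/H_n,m_n)\to0$, a contradiction. \qed

\begin{corollary}\label{cor}
For $G$ as in Theorem~\ref{finite}, only finitely many normal homogeneous
spaces $(G/H,m)$, up to isometry, have a given Laplace spectrum.
\end{corollary}

\begin{proof}
By Theorem~\ref{finite} we may fix $H$. Suppose that $m_1,m_2,\dots$ induce
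distinct metrics on $G/H$ with the given spectrum. The argument of Step 2, with
$H_n=H$, gives $m_n\le Cm_0$ on $G/H$ along a subsequence. The metrics are
homogeneous and have equal volume, so also $m_n\ge cm_0$ on $G/H$ for some
$c>0$.

The Laplacian $\Delta_n$ is the Casimir operator of $m_n$, so it acts by a
scalar on each isotypic component of $L^2(G/H)$. This scalar is bounded in $n$,
because $m_n\ge cm_0$, and it lies in the given discrete spectrum. So it takes
finitely many values. The $\Delta_n$ span a finite-dimensional space, on which
restriction to some finite set of isotypic components is injective. Hence there
are only finitely many $\Delta_n$. This is a contradiction, since a Laplacian
determines its metric.
\end{proof}

\end{document}
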